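# Coherent hydrodynamics of hard-core bosons with many weak links in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Euler-scale dynamics of lattice hard-core bosons with any finite number of defects, conformal or not, whose separations are comparable to the elapsed time. We prove that the density, the counting statistics and the entanglement entropy follow from one closed transport equation, in which the occupation function is replaced by a matrix. For two defects the density obeys classical hydrodynamics. In particular, the interference terms found by Takács, Dubail and Calabrese for two weak links at distance $N$ are $O(N^{-5/6})$ uniformly in space and time, and this exponent is optimal. With three or more defects interference survives at the Euler scale, and moving one defect by one site can change the macroscopic profile. We also obtain the exact domain-wall correlation matrix for an arbitrary array of conformal defects, and the Euler-scale entanglement entropy behind two defects in closed form.

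## 1 Introduction

Generalized hydrodynamics (GHD) describes an integrable gas by a classical occupation function of ballistic quasiparticles [1,2]. In a free-fermion chain, a single defect enters this description through its transmission probability. On this basis the density, counting statistics and entanglement after a domain-wall release are well understood [3–6]. Recent work treats a step potential [7,8] and thermal gases expanding through a defect [9]. Entanglement with several scatterers has been studied in the steady state [10].

Takács, Dubail and Calabrese [11] considered the time evolution with two conformal defects at distance $N$. They computed the exact density, which contains interference terms between multiply reflected waves, and interpreted these terms as a breakdown of Euler-scale hydrodynamics. A hydrodynamic description was recovered only for $N/t\to0$. They left open the extension to more defects and to non-conformal ones, the construction of a hydrodynamic theory that includes interference, and the entanglement entropy.

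Here we solve these three problems. Our main result, Eq. (21), is the Euler limit of the spectrum of the restricted correlation matrix. It holds for any finite number of finite-range defects and for locally stationary Gaussian initial states. It also modifies the conclusion of Ref. [11]: at the Euler scale, the classical equation for the density first fails with *three* defects. With two, coherence between the reflected waves remains visible in the entanglement.

Interference between different rays of equal length is a known mechanism. It appears in stacks of transparent plates [12,13], in layered media [14], and in the theory of ray-splitting billiards of Jakobson, Safarov and Strohmaier [15]. Our contribution is the closed matrix equation, the proof that it governs many-body quantities that are nonlinear in the correlation matrix, and its consequences for the domain wall.

Section 2 introduces the model and gives exact results for conformal defects. Section 3 states and derives the hydrodynamic theory. Sections 4 and 5 apply it to the density and to the entanglement, and Section 6 concludes.

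## 2 Hard-core bosons on a line with several defects

### 2.1 The model and its classical hydrodynamics

Let $(Du)(x)=u(x-1)$ and $(\Pi u)(x)=u(1-x)$ act on $\ell^2(\mathbb Z)$. The Hamiltonian with $M$ defects at $X_1<\dots<X_M$ is

$$
\hat H=\sum_{x,y}h_{xy}\hat\sigma^+_x\hat\sigma^-_y,\qquad h=h_0+\sum_{j=1}^M D^{X_j}V_jD^{-X_j},\qquad h_0=-\tfrac12(D+D^{-1}). \tag{1}
$$

Each $V_j$ is a fixed real symmetric tridiagonal matrix with finitely many nonzero entries, and no hopping of $h_0+V_j$ vanishes. A cluster of impurities at fixed distances counts as one defect.

The Jordan–Wigner transformation gives free fermions. Their correlation matrix $C_{xy}=\langle \hat c_y^\dagger\hat c_x\rangle$ evolves as $C(t)=e^{-iht}C(0)e^{iht}$. For the domain wall, $C(0)$ is the projector on $x\le0$.

Let $C_A$ be the restriction of $C$ to a region $A$. In a Gaussian state, the mean particle number $\langle\hat n_A\rangle$, the generating function $\ln\langle e^{\omega\hat n_A}\rangle$ for real $\omega$, and the entropy all have the form $\operatorname{Tr}f(C_A)$ [5,16], with

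$$
f(z)=z,\qquad f(z)=\ln[1+(e^\omega-1)z],\qquad f_S(z)=-z\ln z-(1-z)\ln(1-z). \tag{2}
$$

The first two quantities are the same for bosons and fermions. So is the entropy when $A$ is an interval.

For $0<k<\pi$, the scattering states of $h_0+V_j$ with energy $-\cos k$ are, to the left and right of the defect,

$$
\psi_k=\begin{cases}e^{ikx}+r_je^{ik(1-x)}&\text{left}\\ \lambda_je^{ikx}&\text{right,}\end{cases}\qquad
\psi'_k=\begin{cases}\lambda_je^{ik(1-x)}&\text{left}\\ e^{ik(1-x)}+r'_je^{ikx}&\text{right.}\end{cases} \tag{3}
$$

The matrix $S_j(k)=\begin{pmatrix}\lambda_j&r'_j\\ r_j&\lambda_j\end{pmatrix}$ is unitary and analytic in $k$. We write $T_j=|\lambda_j|^2>0$ and $R_j=1-T_j$. Translating $V_j$ by $d$ sites multiplies $r_j$ by $e^{2ikd}$ and $r_j'$ by $e^{-2ikd}$.

A conformal defect [3] replaces the contribution of the bond $(0,1)$ to $h_0$ by $-\frac12Q$, where

$$
Q=\begin{pmatrix}-\mu&\lambda\\ \lambda&\mu\end{pmatrix},\qquad \mu=\sqrt{1-\lambda^2},\qquad 0<\lambda\le1 . \tag{4}
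$$

Its transmission amplitude is $\lambda$, and $r=-\mu$, $r'=\mu$.

In rescaled variables $\xi=x/N$ and $\tau=t/N$, with defects at $\xi_j$, *classical hydrodynamics* means

$$
\partial_\tau\nu+\sin k\,\partial_\xi\nu=0,\qquad \nu(\xi_j^\pm,\pm k)=T_j\,\nu(\xi_j^\mp,\pm k)+R_j\,\nu(\xi_j^\pm,\mp k), \tag{5}
$$

where $k>0$ in the boundary condition. Its solution $\nu_{\rm cl}$ is a sum over trajectories weighted by their probabilities. We call the corresponding density $\rho_{\rm cl}$.

### 2.2 The propagator for an arbitrary array of conformal defects

Give every bond $(x,x+1)$ its own block (4), with $\lambda=1$ for a clean bond. Let $Q_{\rm e}$ and $Q_{\rm o}$ be the direct sums of the blocks with even and odd $x$. Then

$$
h=-\tfrac12(Q_{\rm e}+Q_{\rm o}),\qquad Q_{\rm e}^2=Q_{\rm o}^2=1 .
$$

Define $W_0=1$ and the alternating products of $n$ factors $W_n=\cdots Q_{\rm o}Q_{\rm e}$ and $W_{-n}=\cdots Q_{\rm e}Q_{\rm o}$. The propagator is

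$$
e^{-iht}=\sum_{n\in\mathbb Z}i^nJ_n(t)\,W_n . \tag{6}
$$

Suppose the bonds with $x<0$ are clean, and set $\varphi_n=W_n|0\rangle$. The correlation matrix after a domain-wall release is then

$$
C_{xy}(t)=\sum_{n,m}i^{n-m}\varphi_n(x)\varphi_m(y)B_t(n,m), \tag{7}
$$

$$
B_t(n,m)=\sum_{j\ge0}J_{n+j}(t)J_{m+j}(t). \tag{8}
$$

Here $B_t$ is the discrete Bessel kernel of the clean chain [17]. The splitting of a tridiagonal matrix into two reflections is known from the theory of CMV matrices [18], and Bessel-weighted sums of walk steps are used in quantum simulation [19].

To derive these formulas, note that $-2hW_n=W_{n+1}+W_{n-1}$. Together with $2J_n'=J_{n-1}-J_{n+1}$, this gives

$$
e^{-iht}W_m=\sum_n i^{n-m}J_{n-m}(t)W_n,
$$

because both sides solve the same initial-value problem. The case $m=0$ is (6). For $m\le0$ we have $\varphi_m=|m\rangle$, so $C(0)=\sum_{m\le0}|\varphi_m\rangle\langle\varphi_m|$, and (7) follows. The sums converge absolutely, since $\varphi_n(x)=\delta_{nx}$ for $n\le0$ and $|J_n(t)|\le(et/2n)^n$ for $n\ge1$.

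The real number $\varphi_n(x)$ is a sum over walks of $n$ steps that start from site $0$ heading right. At each step the walker crosses the bond ahead with amplitude $\lambda$, or turns around on the spot. A turn has amplitude $-\mu$ if the walker was heading right and $+\mu$ otherwise.

In the density, the terms of (7) with odd $n-m$ cancel in pairs. Hence

$$
\begin{aligned}
\rho(x,t)&=\sum_n\varphi_n(x)^2B_t(n,n)+\rho_{\rm int}(x,t),\\
\rho_{\rm int}(x,t)&=2\sum_n\sum_{j\ge1}(-1)^j\varphi_n(x)\varphi_{n+2j}(x)B_t(n,n+2j).
\end{aligned} \tag{9}
$$

### 2.3 Application: the size of the interference terms for two weak links

For conformal defects at $0$ and $N$, the nonzero amplitudes are as follows, with $j=0,1,\dots$:

$$
\begin{array}{c|c|c}
\text{region}&n&\varphi_n(x)\\ \hline
x\le0&x&1\\
&1-x&-\mu_1\\
&1-x+2N(j+1)&-\lambda_1^2\mu_2(-\mu_1\mu_2)^j\\ \hline
1\le x\le N&x+2Nj&\lambda_1(-\mu_1\mu_2)^j\\
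&1-x+2N(j+1)&-\lambda_1\mu_2(-\mu_1\mu_2)^j\\ \hline
x>N&x+2Nj&\lambda_1\lambda_2(-\mu_1\mu_2)^j
\end{array} \tag{10}
$$

Equation (9) becomes the density of Ref. [11], and $\rho_{\rm int}$ is the sum of its off-diagonal terms. For fixed $0<\lambda_1,\lambda_2<1$ and large $N$, we find

$$
c_1N^{-5/6}\le\sup_{x\in\mathbb Z,\;t>0}|\rho_{\rm int}(x,t)|\le c_2N^{-5/6}, \tag{11}
$$

with positive constants $c_1,c_2$.

By (10), the pairs $(n,m)$ contributing to $\rho_{\rm int}$ have $n,m\ge1$ and $|n-m|\ge2N$. Also $\sum_n|\varphi_n(x)|\le3/(1-\mu_1\mu_2)$. The upper bound therefore follows from

$$
|B_t(n,m)|\le c\,|n-m|^{-5/6}\qquad(0\le n<m,\ t>0), \tag{12}
$$

which we now prove. Here and below $c$ denotes absolute constants.

If $m>2t$, Cauchy–Schwarz gives $|B_t(n,m)|\le B_t(m,m)^{1/2}\le c(e/4)^m$, which suffices. So let $m\le2t$. The recurrence $J_{n-1}+J_{n+1}=2nJ_n/t$ makes (8) telescope:

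$$
B_t(n,m)=\frac{t}{2(n-m)}\big[(J_{n-1}-J_n)J_m-J_n(J_{m-1}-J_m)\big]. \tag{13}
$$

Put $\delta_n^2=|1-n/t|+t^{-2/3}$, so that $t\delta_n^3\ge1$. For $0\le n\le2t$ and $t\ge\frac12$ we claim

$$
|J_n|\le c\,(t\delta_n)^{-1/2},\qquad |J_{n-1}-J_n|\le c\,(\delta_n/t)^{1/2}. \tag{14}
$$

Write $J_n=\pi^{-1}\operatorname{Re}\int_0^\pi e^{it\Phi}dq$ with $\Phi=\sin q-nq/t$. Van der Corput's lemma [20] bounds the integral over an interval by $c/(t\min|\Phi'|)$ if $\Phi'$ is monotone, as it is here, and by $c(t\min|\Phi''|)^{-1/2}$. We split the range into three parts.

- On $[0,\delta_n/2]$, if $|1-n/t|\le t^{-2/3}$ we bound the integral by the length of the interval. Otherwise we use $|\Phi'|\ge\delta_n^2/4$.
- On $[\delta_n/2,2\pi/3]$ we use $|\Phi''|\ge c\delta_n$.
- On $[2\pi/3,\pi]$ we use $|\Phi'|\ge\frac12$.

Thus $E(b)=|\int_b^\pi e^{it\Phi}dq|\le c(t\delta_n)^{-1/2}$ for all $b$, which proves the first estimate. For $b\ge4\delta_n$ we have $|\Phi'|\ge b^2/8$ on $[b,\pi]$, so $E(b)\le c/(tb^2)$. The integral for $J_{n-1}-J_n$ has the extra factor $e^{iq}-1$. Integration by parts bounds it by $\int_0^\pi E(b)\,db\le c(\delta_n/t)^{1/2}$, which proves the second.

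Both $\delta_n^2/\delta_m^2$ and its inverse are at most $1+|n-m|t^{-1/3}\le c|n-m|^{2/3}$. Inserting (14) in (13) now gives (12).

For the lower bound take $x=2N$ and $t\in[4N,4N+2\pi]$. Only the pair $(n,m)=(2N,4N)$ is not exponentially small. The second product in (13) is $O(N^{-7/6})$ by (14). In the first, $J_m(t)$ is asymptotic to a positive constant times $N^{-1/3}$. By stationary phase, $J_{n-1}-J_n$ is a sinusoid of amplitude proportional to $N^{-1/2}$ and frequency tending to $\sqrt3/2$. It reaches an extremum in this time window, which completes the proof of (11).

## 3 Coherent hydrodynamics

### 3.1 The Euler limit

We return to general defects and take $N\to\infty$ with $t=N\tau$ and $X_j/N\to\xi_j$, where $\xi_1<\dots<\xi_M$. The limit depends on the integer relations between the positions. We record them by writing

$$
X_j=p_j\cdot L+d_j,\qquad L/N\to\ell\in\mathbb R^g,\qquad |\beta\cdot L|\to\infty\ \text{ for all }\beta\in\mathbb Z^g\setminus\{0\}. \tag{15}
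$$

Here $p_j\in\mathbb Z^g$ and $d_j\in\mathbb Z$ are fixed, and $L\in\mathbb Z^g$ depends on $N$. With $X_1=0$, equal spacings correspond to $g=1$ and rationally independent spacings to $g=M-1$.

Every sequence of positions has a subsequence of this form. Indeed, by a diagonal argument we may assume that each $m\cdot X$, $m\in\mathbb Z^M$, is eventually constant or diverges in modulus. The vectors of the first kind form a subgroup $\Lambda$ with torsion-free quotient, so $\mathbb Z^M=\Lambda\oplus\Lambda'$. Taking $L_i=m_i\cdot X$ for a basis $m_i$ of $\Lambda'$ gives (15). From now on we absorb the offsets $d_j$ into the $V_j$.

A *packet at* $(\xi,k)$ is a sequence of unit vectors $u=u_N$ whose distribution of $x/N$ concentrates at $\xi$ and whose momentum distribution concentrates at $k$. We assume that the initial state is Gaussian, number conserving, and locally stationary in the following sense. For almost every $(\xi,k)$, every packet at that point satisfies

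$$
C(0)u=\nu_0(\xi,k)\,u+o(1). \tag{16}
$$

For vectors, $o(1)$ always refers to the norm. The domain wall satisfies (16) with $\nu_0=\mathbf 1[\xi<0]$. So does any junction of finitely many macroscopic regions with piecewise continuous momentum occupations, such as Fermi seas or thermal states, with the corresponding $\nu_0$.

### 3.2 The transport equation

We give the result first. Fix $0<k<\pi$ and introduce a coordinate $s\in\mathbb R$. A *channel* is a label $a=(\beta,\sigma)\in\mathbb Z^g\times\{+,-\}$. It stands for a quasiparticle with momentum $\sigma k$ at position

$$
\xi_a(s)=\sigma\,(s+2\beta\cdot\ell). \tag{17}
$$

Reflection at defect $j$ exchanges the channels

$$
\pi_j:\quad(\beta,+)\longleftrightarrow(\beta-p_j,-). \tag{18}
$$

Since $\xi_j=p_j\cdot\ell$, these two channels reach defect $j$ at the same value of $s$, from opposite sides. Let $\Sigma$ be the countable set of all such values.

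The hydrodynamic variable is a Hermitian matrix $\Gamma_{ab}(s,k,\tau)$. Initially it is the diagonal matrix $\Gamma_0(s,k)$ with entries $\nu_0(\xi_a(s),\sigma k)$. When neither $a$ nor $b$ is at a defect, it obeys

$$
(\partial_\tau+\sin k\,\partial_s)\,\Gamma_{ab}=0 . \tag{19}
$$

When a pair (18) crosses defect $j$, the two corresponding rows are multiplied by $S_j(k)$ and the two corresponding columns by $S_j(k)^\dagger$.

We always mean the solution along characteristics,

$$
\Gamma(s,k,\tau)=U(s,s_0)\,\Gamma_0(s_0,k)\,U(s,s_0)^\dagger,\qquad s_0=s-\tau\sin k, \tag{20}
$$

defined for $s,s_0\notin\Sigma$. The entry $U_{ba}(s,s_0)$ is a sum over the trajectories of length $s-s_0$ that start in channel $a$ and end in channel $b$. Each trajectory contributes the product of its scattering amplitudes. Transmission preserves the channel, and reflection applies (18).

Let $\Delta$ be the smallest distance between the $\xi_j$, or $1$ if $M=1$. For $s-s_0<\Delta$, the matrix $U$ is a direct sum of blocks $S_j$ and $1$. In general it is a finite product of such matrices. It is therefore unitary, with finitely many nonzero entries in each row and column.

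**Main result.** *Assume (15) and (16). Let $A$ be a finite union of bounded intervals, and let $\Gamma_A$ be the restriction of $\Gamma$ to the channels with $\xi_a(s)\in A$. For every $\tau\ge0$ and every continuous $f$ on $[0,1]$,*

$$
\boxed{\ \lim_{N\to\infty}\frac1N\operatorname{Tr}f\big(C_{NA}(N\tau)\big)=\sum_{\sigma=\pm}\int_Ad\xi\int_0^\pi\frac{dk}{2\pi}\,\Big[f\big(\Gamma_A(\sigma\xi,k,\tau)\big)\Big]_{(0,\sigma),(0,\sigma)}\ } \tag{21}
$$

This covers all three quantities in (2), as well as the Rényi entropies. The next two subsections contain the proof.

### 3.3 Scattering of packets

We use three elementary properties of a packet $u$ at $(\xi,k)$.

1. For bounded functions $F$ and $G$, continuous at $\xi$ and $k$ respectively, $F(\hat x/N)u=F(\xi)u+o(1)$ and $G(\hat k)u=G(k)u+o(1)$. Packets at different points are therefore asymptotically orthogonal.
2. The Fourier transform satisfies $\int|\tilde u(q)|\,dq\to0$. This follows from Cauchy–Schwarz, applied separately on a small neighbourhood of $k$ and on its complement.
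3. The vector $e^{-ih_0N\tau}u$ is a packet at $(\xi+\tau\sin k,k)$. Indeed, a truncation that changes $u$ by $o(1)$ ensures $(\hat x/N-\xi)u=o(1)$. The claim then follows from $e^{ih_0t}\hat xe^{-ih_0t}=\hat x+t\sin\hat k$.

For a packet $u$ at $(s,k)$ with $0<k<\pi$, define its images

$$
u^{(\beta,+)}=D^{2\beta\cdot L}u,\qquad u^{(\beta,-)}=\Pi D^{2\beta\cdot L}u . \tag{22}
$$

Then $u^a$ is a packet at $(\xi_a(s),\sigma k)$. Taking images commutes with $e^{-ih_0t}$. The mirror operation at defect $j$, which is $D^{X_j}\Pi D^{-X_j}=\Pi D^{-2X_j}$, maps $u^a$ exactly to $u^{\pi_ja}$.

Let $s'=s+\tau\sin k$ and $u'=e^{-ih_0N\tau}u$, with $s,s'\notin\Sigma$. We now show that

$$
e^{-ihN\tau}u^a=\sum_bU_{ba}(s',s)\,(u')^b+o(1). \tag{23}
$$

All the dispersion is contained in $u'$, so no assumption on the width of the packet is needed.

*Reduction to one defect.* Let $h_j=h_0+D^{X_j}V_jD^{-X_j}$, and let $\kappa\ge1$ bound the norms of $h$ and of all the $h_j$. By property 3, Eq. (23) can be iterated a finite number of times, with intermediate values of $s$ outside $\Sigma$. We may therefore assume $\tau\le\Delta/(8e\kappa)$.

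Let $j$ be a defect closest to $\xi_a(s)$. All the others are at distance at least $\Delta/2$. Truncate $u^a$ to the sites within $\Delta N/8$ of its centre. For large $N$, the powers $h^n$ and $h_j^n$ agree on this vector whenever $n\le\Delta N/4$. For larger $n$, the terms of the exponential series are bounded by $(e\kappa N\tau/n)^n\le2^{-n}$. Hence $h$ can be replaced by $h_j$ with error $o(1)$.

*One defect.* Translate by $-X_j$. Suppose first that the translated packet $w$ moves to the right, so that it sits at $(\zeta,k)$ with $\zeta\ne0$. Choose a compact interval $K\subset(0,\pi)$ with $k$ in its interior, and define

$$
(\Omega w)(x)=\int_K\frac{dq}{2\pi}\,\tilde w(q)\,\psi_q(x).
$$

By (3), $\Omega$ is a bounded operator independent of $N$, and $(h_0+V_j)\Omega=\Omega h_0$. Consequently

$$
e^{-i(h_0+V_j)t}\,\Omega=\Omega\, e^{-ih_0t}.
$$

The finitely many sites where (3) does not apply contribute $o(1)$ to $\Omega w$, by property 2. Property 1 then gives

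$$
\Omega w=\mathbf 1_{x\le0}\,(w+r_j\Pi w)+\mathbf 1_{x>0}\,\lambda_jw+o(1)
=\begin{cases}w+o(1),&\zeta<0,\\ \lambda_jw+r_j\Pi w+o(1),&\zeta>0.\end{cases}
$$

Write $w'=e^{-ih_0t}w$. If $\zeta<0$, the evolved packet is $\Omega w'+o(1)$. Applying the last formula to $w'$, we obtain $w'$ if its centre has not crossed the defect, and $\lambda_jw'+r_j\Pi w'$ if it has.

If $\zeta>0$, define $\Omega$ with $e^{iq}\overline{\psi'_q}$ in place of $\psi_q$. The same argument gives $\Omega w=w+o(1)$ and $\Omega w'=w'+o(1)$, so the packet moves freely.

Left movers are treated by conjugating with $\Pi$, which exchanges $r_j$ and $r_j'$. These cases reproduce the entries of $U$, and (23) is proved.

### 3.4 From packets to the spectrum

Choose integers $b_N\to\infty$ with $b_N/N\to0$ and $b_N/|\beta\cdot L|\to0$ for each $\beta\ne0$. This is possible by (15), because there are only countably many conditions. The vectors

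$$
u_{y,k}(x)=b_N^{-1/2}e^{ikx}\,\mathbf 1[y\le x<y+b_N]
$$

resolve the identity: $\sum_y\int_{-\pi}^\pi\frac{dk}{2\pi}|u_{y,k}\rangle\langle u_{y,k}|=1$. Let $P$ be the projector on $NA$. For $n\ge0$ we then have

$$
\frac1N\operatorname{Tr}C_{NA}(t)^n=\sum_\sigma\int_{\mathbb R}d\xi\int_0^\pi\frac{dk}{2\pi}\,\big\langle u_{\lfloor N\xi\rfloor,\sigma k}\big|P\,(C(t)P)^n\big|u_{\lfloor N\xi\rfloor,\sigma k}\big\rangle . \tag{24}
$$

The vector in (24) is the image $u^{(0,\sigma)}$ of a packet $u$ at $(s,k)$, with $s=\sigma\xi$. The images of this packet are asymptotically orthonormal. Two distinct images with the same direction eventually have disjoint supports, and two with opposite directions have different momenta.

We discard the points $(\xi,k)$ for which $s$ or $s_0$ lies in $\Sigma$, some $\xi_a(s)$ lies on the boundary of $A$, or (16) fails for some channel at $s_0$. This is a countable union of null sets.

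At the remaining points, apply (23) to $u_0=e^{ih_0t}u$, which is a packet at $(s_0,k)$. Since $U$ is unitary with finite rows and columns, the relation can be inverted:

$$
e^{iht}u^b=\sum_a\overline{U_{ba}}\,u_0^a+o(1).
$$

Applying (16) and then (23) gives the first of the following relations, and property 1 gives the second:

$$
C(t)u^b=\sum_a\Gamma_{ab}\,u^a+o(1),\qquad Pu^a=\mathbf 1[\xi_a(s)\in A]\,u^a+o(1).
$$

All sums are finite. The integrand of (24) therefore tends to $[\Gamma_A^n]_{(0,\sigma),(0,\sigma)}$ for $\xi\in A$, and to zero otherwise. It is bounded by $1$ and vanishes outside a fixed bounded set. Dominated convergence proves (21) for polynomials.

Finally, the spectra of $C_{NA}$ and $\Gamma_A$ lie in $[0,1]$, so both sides of (21) are bounded by a constant times $\sup|f|$. Uniform approximation by polynomials extends the result to all continuous $f$. ∎

## 4 Density profiles

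Taking $f(z)=z$ in (21) shows that the density converges weakly to $\rho(\xi,\tau)=\int_{-\pi}^\pi\frac{dk}{2\pi}\nu(\xi,k,\tau)$, where

$$
\nu(\xi,\sigma k,\tau)=\sum_{a=(\beta,\sigma')}\big|U_{(0,\sigma),a}(s,s_0)\big|^2\,\nu_0\big(\xi_a(s_0),\sigma'k\big),\qquad s=\sigma\xi . \tag{25}
$$

Here the amplitudes of trajectories that join the same two channels are added before squaring. The classical solution adds their probabilities instead.

### 4.1 One or two defects

*For $M\le2$ one has $\nu=\nu_{\rm cl}$, for all defects and all initial states satisfying (16).*

A trajectory with given starting point, direction and length is determined by its sequence of reflections. For $M=1$ there is at most one reflection, and it changes $\sigma$.

For $M=2$ the reflections alternate between the defects, so they form an alternating word in $\pi_1$ and $\pi_2$. Words whose lengths have different parity give different $\sigma$. Two distinct words of the same parity differ by $(\pi_1\pi_2)^m$ with $m\ne0$, which shifts $\beta$ by $\pm m(p_2-p_1)\neq0$. Each entry of $U$ thus contains at most one trajectory, and (25) is the classical sum.

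### 4.2 Three or more defects

Consider the domain wall with $X_1=0$ and $X_j=N\xi_j+O(1)$. *For $M\ge3$, the densities $\rho$ and $\rho_{\rm cl}$ differ on an open set of $(\xi,\tau)$ in each of the following cases:*

- *(a) conformal defects with $0<\lambda_j<1$, at arbitrary positions;*
- *(b) arbitrary defects with $R_j\not\equiv0$, with rationally independent spacings $\xi_{j+1}-\xi_j$.*

For $\xi>0$, Eq. (25) gives

$$
\rho(\xi,\tau)=\sum_{\beta,\sigma}\int_0^\pi\frac{dk}{2\pi}\,|\mathcal A_{\beta\sigma}(\xi,k)|^2\;\mathbf 1[\tau\sin k>\sigma\xi+2\beta\cdot\ell]. \tag{26}
$$

The amplitude $\mathcal A_{\beta\sigma}$ sums the trajectories that enter from the left, reach $\xi$ with direction $\sigma$, and have reflections $(j_1,j_2,\dots)$ with $p_{j_1}-p_{j_2}+\dots=\beta$. Their length, measured from the origin, is $\sigma\xi+2\beta\cdot\ell$.

The construction after (15) now gives $L=N\ell+O(1)$, so $\beta\cdot\ell\ne0$ for $\beta\ne0$. Trajectories with the same endpoint and direction therefore interfere exactly when their lengths agree.

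Say that two trajectories *meet* if they have the same length and reach the same defect from opposite sides. Meetings exist: the reflection sequences $(3,1)$ and $(2,1,3)$ meet at defect $2$ after a length $\xi_2+2\xi_3$. Only finitely many meetings occur below any given length, so there is a first one. Call its length $\tau_*$ and its defect $j$. Necessarily $1<j<M$.

Tracing two interfering trajectories backwards leads to a meeting. There is thus no interference before $\tau_*$, and exactly two trajectories arrive at defect $j$ at that length. Let their amplitudes be $\alpha$ from the left and $\alpha'$ from the right.

The outgoing right mover has weight $|\lambda_j\alpha+r'_j\alpha'|^2$. This exceeds the classical weight by

$$
I(k)=2\operatorname{Re}\big(\lambda_j\alpha\,\overline{r_j'\alpha'}\big).
$$

By unitarity, the excess for the left mover is $-I(k)$. For $\tau$ slightly above $\tau_*$ and $\xi$ near $\xi_j$, it follows that

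$$
\rho-\rho_{\rm cl}=\operatorname{sgn}(\xi-\xi_j)\int_0^\pi\frac{dk}{2\pi}\,I(k)\;\mathbf 1\big[\tau\sin k>\tau_*+|\xi-\xi_j|\big]. \tag{27}
$$

In case (a), every amplitude is a nonzero real number times an integer power of $e^{2ik}$, which comes from the offsets $d_j$. Hence $I(k)$ is a nonzero multiple of $\cos 2kd$ for some integer $d$, and $I(\pi/2)\ne0$. For $|\xi-\xi_j|<\tau-\tau_*$, the integral in (27) runs over a small interval around $\pi/2$. It is therefore nonzero.

In case (b), trajectories that meet have crossed each gap the same number of times. The one arriving from the right has crossed $(\xi_j,\xi_{j+1})$ at least twice, and hence so has the other. The latter arrives from the left, so it has crossed $(\xi_{j-1},\xi_j)$ at least three times. All earlier gaps are crossed at least once. The sequences $(j+1,j-1)$ and $(j,j-1,j+1)$ attain these minimal numbers, so

$$
\tau_*=\min_{1<j<M}\big[\xi_j+2(\xi_{j+1}-\xi_{j-1})\big].
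$$

Their amplitudes are $\alpha=\gamma\lambda_j$ and $\alpha'=\gamma r_j$, with $\gamma=\lambda_1\cdots\lambda_j\,r'_{j-1}r_{j+1}$. Unitarity of $S_j$ gives $\lambda_j^2\,\overline{r_jr_j'}=-T_jR_j$. Therefore

$$
I(k)=-2\,T_1\cdots T_{j-1}\,T_j^2\,R_{j-1}R_jR_{j+1}. \tag{28}
$$

By analyticity this is negative for almost every $k$, which proves case (b). The sign is that of coherent backscattering: the two returning trajectories are time reverses of each other.

### 4.3 Moving a defect by one site

Take three conformal defects at $0$, $N$ and $2N+d$, with $d$ fixed. The first meeting is between the sequences $(2,1)$ and $(3)$, at defect $2$ and length $3$. The amplitudes are

$$
\alpha=-\lambda_1\mu_1\mu_2,\qquad \alpha'=-\lambda_1\lambda_2\mu_3e^{2ikd}.
$$

For $3+|\xi-1|<\tau<4$, Eq. (27) gives

$$
\rho-\rho_{\rm cl}=\operatorname{sgn}(\xi-1)\,\lambda_1^2\lambda_2^2\,\mu_1\mu_2^2\mu_3\,(-1)^d\,\frac{\sin2d\chi}{\pi d},\qquad\chi=\arccos\frac{3+|\xi-1|}{\tau}. \tag{29}
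$$

For $d=0$ the fraction $\sin(2d\chi)/(\pi d)$ is to be read as $2\chi/\pi$.

The correction has opposite signs for $d=0$ and $d=1$, although the $\xi_j$ and $T_j$ are the same. Hence no theory whose only input is the macroscopic positions and the transmission probabilities can give the Euler-scale density of three defects.

## 5 Entanglement and counting statistics with two defects

Consider the domain wall with two arbitrary defects at $0$ and $N$. Let $A=(\xi,\xi')$ with $\xi\ge1$ and $\xi'>\max(\xi,\tau)$, so that $A$ extends beyond the front. For continuous $f$ with $f(0)=0$, the result is

$$
\lim_{N\to\infty}\frac1N\operatorname{Tr}f\big(C_{NA}(N\tau)\big)=\int_0^\pi\frac{dk}{\pi}\,F_k\!\left(\frac{\tau\sin k-\xi}{2}\right). \tag{30}
$$

The function $F_k(y)$ vanishes for $y\le0$ and is linear between consecutive integers. Its values at positive integers are

$$
F_k(n)=\sum_{m=1}^nf\big(\mathcal T(\theta_m)\big),\qquad \mathcal T(\theta)=\frac{T_1T_2}{1+R^2-2R\cos\theta},\qquad R=\sqrt{R_1R_2}, \tag{31}
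$$

where $\theta_1,\dots,\theta_n$ are the roots in $(0,\pi)$ of

$$
\sin(n+1)\theta=R\sin n\theta . \tag{32}
$$

The entanglement spectrum is thus given by the Fabry–Pérot transmission at quantized phases. For conformal defects $F_k$ does not depend on $k$.

To derive (30), take $g=1$, $\ell=1$, $p_1=0$ and $p_2=1$. The only occupied channels in $A$ are the right movers with $\xi<s+2\beta<\tau\sin k$. Let $n$ be their number. Channel $\beta$ is fed by the incoming channel $\beta+m$ with amplitude $\lambda_1\lambda_2(r_1'r_2)^m$. That incoming channel is occupied if $s+2(\beta+m)<\tau\sin k$. The nonzero block of $\Gamma_A$ is therefore

$$
GG^\dagger,\qquad G=\lambda_1\lambda_2\,(1-r_1'r_2Z)^{-1},
$$

where $Z$ is the $n\times n$ matrix with ones just above the diagonal.

After a diagonal change of phases, $T_1T_2(GG^\dagger)^{-1}$ is tridiagonal. Its diagonal is $(1,1+R^2,\dots,1+R^2)$ and its off-diagonal entries are $-R$. The vector with components $\sin[(n+1-i)\theta]$, $i=1,\dots,n$, is an eigenvector with eigenvalue $1+R^2-2R\cos\theta$ precisely when (32) holds. That condition is equivalent to

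$$
(n+1)\theta+\arg(1-Re^{-i\theta})=m\pi .
$$

The left side increases from $0$ to $(n+1)\pi$ on $[0,\pi]$, so $m=1,\dots,n$ gives all $n$ eigenvalues. Hence $\operatorname{Tr}f(\Gamma_A)=F_k(n)$.

Shifting every $\beta$ by one is the same as shifting $s$ by two. The spatial integral in (21) therefore equals $\int_0^2ds\,\operatorname{Tr}f(\Gamma_A(s,k,\tau))$. Put $y=(\tau\sin k-\xi)/2>0$. Then $n=\lfloor y\rfloor+1$ on a fraction $y-\lfloor y\rfloor$ of this range of $s$, and $n=\lfloor y\rfloor$ on the rest. The integral is $2F_k(y)$, which proves (30).

Behind a single defect, the entropy of such an interval is given by the local expression $N\int_Ad\xi\int\frac{dk}{2\pi}f_S(\nu)$ [6]. For two defects, that expression amounts to replacing the eigenvalues of $GG^\dagger$ by its diagonal entries. It is exact for $\tau\le\xi+2$, when $n\le1$. For $\tau>\xi+2$ and $R\not\equiv0$ it is strictly too large, because $f_S$ is strictly concave and $GG^\dagger$ is not diagonal when $n\ge2$.

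The discrepancy persists at late times. Since $|\theta_m-m\pi/(n+1)|<\pi/(2n+2)$, Eq. (31) becomes a Riemann sum, and

$$
\lim_{\tau\to\infty}\lim_{N\to\infty}\frac{S_A}{N\tau}=\int_0^\pi\frac{dk}{2\pi}\,\sin k\int_0^\pi\frac{d\theta}{\pi}\,f_S\big(\mathcal T(\theta)\big). \tag{33}
$$

The local expression would instead evaluate $f_S$ at the mean transmission $T_1T_2/(1-R_1R_2)$. Equation (30) gives the full crossover from the first passage, governed by $f_S(T_1T_2)$, to the phase-averaged rate (33).

## 6 Conclusion

We have derived a closed Euler-scale equation for hard-core bosons with any finite number of defects. Its variable is a matrix indexed by the mirror images of a quasiparticle. The diagonal gives the density, and the restriction to a region gives the counting statistics and the entanglement. With two defects the diagonal closes on itself, and the fringes of Ref. [11] are corrections of order $N^{-5/6}$. With three or more, distinct trajectories recombine and classical hydrodynamics fails at leading order.

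Equation (21) gives only the extensive term, so logarithmic corrections to the entropy remain to be computed. Assumption (16) excludes initial states that correlate different momenta, such as the Néel state, for which more channels would be needed. It is also open whether the coherence between channels survives in an interacting integrable gas.
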